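\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bu}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\p}{\mathfrak p}
\newcommand{\CG}{\mathfrak{Cg}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Demazure flags in type $\mathtt A_2^{(2)}$]{Demazure flags in type $\mathtt A_2^{(2)}$, weight bounds and Demazure functors}
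\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswal, Chari and Kus on Demazure flags for the hyperspecial current algebra of type $\mathtt A_2^{(2)}$. It covers the stable Demazure modules and their more general modules $V(\bxi)$, including the tensor product decomposition and the least level at which a flag exists. We place all these modules in one family, defined by a piecewise linear bound on the weights, and show that a product of two Demazure functors translates the bound. The theorem then follows by induction from a single short exact sequence. No Garland identities, fusion products or dimension estimates are needed.
\end{abstract}

\maketitle

\section*{Introduction}

An affine Lie algebra has a family of stable Demazure modules at each positive level, and Demazure flags describe how these families are related. Joseph \cite{Jos06} used canonical bases to show that, in simply--laced type, a Demazure module twisted by a dominant character is filtered by Demazure modules. Naoi \cite{Na12a} deduced that in these types a stable Demazure module has a flag of every higher level, and a constructive proof for $\mathtt A_1^{(1)}$ was found in \cite{CSSW14}. Kato \cite{Kat22} later treated the twisted types other than $\mathtt A_{2n}^{(2)}$ by homological methods. For an arbitrary symmetrizable Kac--Moody algebra, Joseph's statement appears to be open; see \cite{GRV26}.

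The type $\mathtt A_2^{(2)}$ was settled by Biswal, Chari and Kus \cite{BCK16}, and theirs is the only proof in this type that we know of. They work with modules $V(\bxi)$ indexed by certain partitions. The kernel of a surjection $V(\bxi)\to V(\bxi^+)$ is filtered in five separate cases, using relations derived from Garland--type identities as in \cite{KV16}. The sections are then identified by matching upper and lower bounds for dimensions.

In this paper we give a simpler proof of their flag theorem, in both its forms \cite[Theorems 1 and 3]{BCK16}. We use modules $W(n;k,c)$ whose relations say exactly that the weights lie below a broken line. The Demazure module $D(m,n)$ is the case $2n=km+c$, $0\le c\le m$. The proof rests on two facts. First, for $k\ge2$ and the appropriate level $m$, we have up to a shift of grading
\[
W(n;k,c)\cong T_m\,W(n-m;k-2,c),
\]
where $T_m$ is a product of two Demazure functors; such a functor preserves level $m$ flags. Second, lowering $c$ by one kills a single extremal vector of $D(m,n)$, so that there is an exact sequence
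\[
0\to D(m,n-c)\to D(m,n)\to W(n;k,c-1)\to 0 .
\]
The appropriate level for the right hand term is $m+1$, and induction on $n$ finishes the argument. Beyond the basic theory of affine Lie algebras, we use only the standard properties of Demazure functors listed in Section~\ref{functors}. We also obtain a recursion for the graded multiplicities, but we do not revisit the closed formulae for generating series in \cite{BCK16}.

Several of the ideas have precedents. Demazure functors were used to construct fusion products by Naoi \cite{Na12b} in the untwisted simply--laced types, extending a result of Feigin and Loktev \cite{FL99}. The isomorphism above is a statement of that kind, and its numerical counterpart appears in \cite[Lemma 3.8]{CSSW14} and \cite[Lemma 5.1]{BCK16}. The exact sequence is modelled on those of \cite{CV15,CSSW14,BCK16}. Characterizing a module by a bound on its weights goes back to van der Kallen \cite{vdK89}, and Lemma~\ref{extend} is an argument of the kind used for presentations of Demazure modules in \cite{Jos85}. The character computation in Section~\ref{Tflags} is that of Fourier and Littelmann \cite{FoL06}. Our contribution is to observe that, for $V(\bxi)$, a weight bound can replace the computations in the enveloping algebra.

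Section~\ref{prelim} fixes notation and Section~\ref{results} states the theorems. The isomorphism is proved in Section~\ref{bounds} and the flags are constructed in Section~\ref{flags}.

\section{Preliminaries}\label{prelim}

\subsection{}
We work over $\bc$. We write $\bz_+$ and $\bn$ for the non--negative and the positive integers, $x_+$ for $\max\{x,0\}$, and $\bu(\mathfrak a)$ for the enveloping algebra of a Lie algebra $\mathfrak a$. If $X$ is a graded space, then $\tau_pX$ is $X$ with all degrees raised by $p$.

\subsection{}\label{roots}
Let $\hg$ be the affine Lie algebra of type $\mathtt A_2^{(2)}$ (see \cite{Kac90}), with Cartan and Borel subalgebras $\hh\subset\hb$, Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and simple reflections $s_i$, $i=0,1$. We number the nodes so that $\alpha_0(\alpha_1^\vee)=-1$ and $\alpha_1(\alpha_0^\vee)=-4$. The elements $e_1,f_1$ and $h=\alpha_1^\vee$ span a subalgebra $\g\cong\mathfrak{sl}_2$. The space $\hh$ has a basis consisting of $h$, the central element $K=\alpha_0^\vee+2h$, and an element $d$ with $\alpha_0(d)=1$, $\alpha_1(d)=0$.

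A weight $\mu$ of a given level $m=\mu(K)$ will be written as the pair $(a,b)=(\mu(h),\mu(d))$, and $b$ is called its degree. Thus $\mu(\alpha_0^\vee)=m-2a$, and
\begin{equation}\label{refl}
\alpha_0=(-1,1),\quad \alpha_1=(2,0),\quad s_0(a,b)=(m-a,\,b+2a-m),\quad s_1(a,b)=(-a,b).
\end{equation}
Put $\eps_j=1$ for odd $j$ and $\eps_j=2$ for even $j$. The real roots are $\eps_j(\pm1,j)$, $j\in\bz$, with coroots $(jK\pm2h)/\eps_j$. The imaginary roots are the non--zero multiples of $\delta=(0,2)$.

For $j\in\bz_+$ let $z_j$ be a root vector for $\eps_j(-1,j)$, with $z_0=f_1$ and $z_1=e_0$. In the notation of \cite{BCK16}, $z_{2r}=y_{2r}$ and $z_{2r+1}=y_{r+\frac12}$. The loop realization of $\hg$ gives
\begin{equation}\label{imag}
[\hg_{\eps_j\delta},z_j]=\bc z_{j+2}.
\end{equation}

\subsection{}\label{weyl}
Set $\p_i=\hb\oplus\bc f_i$. All modules for $\hb$ and $\p_i$ are assumed to be $\hh$--semisimple. A $\p_i$--module is \emph{integrable} if $e_i$ and $f_i$ act locally nilpotently. Since they are locally nilpotent in the adjoint action, it is enough to check this on generators. On an integrable module the operator $\tilde s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ permutes the weight spaces according to $s_i$, and conjugates a root space $\hg_\beta\subset\p_i$ to $\hg_{s_i\beta}$.

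The hyperspecial current algebra $\CG$ of \cite{CIK15} is spanned by $h$ and the root spaces of non--negative degree, so that $\p_1=\CG\oplus\bc K\oplus\bc d$. Once a level $m$ is chosen, a graded $\CG$--module becomes a $\p_1$--module on which $K$ acts by $m$ and $d$ by the grading. We let $V(n)$ be the simple $\g$--module of highest weight $n$, regarded as a $\CG$--module in degree zero.

For $n\in\bz_+$, the local Weyl module $W(n)$ is the graded $\CG$--module generated by a vector $v$ of weight $(n,0)$ with relations
\begin{equation}\label{weylrel}
\hg_\beta v=0\ \text{ for all roots $\beta=(a,b)$ with $a,b\ge0$},\qquad z_0^{n+1}v=0 .
\end{equation}
We keep the name $v$ for its image in any quotient. The module $W(n)$ is integrable, and by the PBW theorem it is spanned by the vectors $z_0^{r_0}z_1^{r_1}z_2^{r_2}\cdots v$. So the eigenvalues of $h$ lie in $[-n,n]$, and the eigenspace for $n$ is $\bc v$. In particular $W(0)=\bc$.

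\subsection{}\label{demazure}
Every $\mu\in\bz^2$ of level $m\in\bn$ is an extremal weight of a unique integrable irreducible highest weight $\hg$--module. Let $v_\mu$ be a non--zero vector of this weight. The Demazure module attached to $\mu$ is $V_\mu=\bu(\hb)v_\mu$. For $n\in\bz_+$ the stable Demazure module of level $m$ is
\[
D(m,n)=\bu(\CG)v_{(n,0)}=V_{(-n,0)} .
\]
More generally, $\bu(\CG)v_{(n,p)}=V_{(-n,p)}\cong\tau_pD(m,n)$. In \cite{BCK16} these modules are introduced through the presentation obtained in \cite{KV16}; the presentation of $D(1,n)$ used there is \eqref{weylrel}.

An extremal vector $v_\mu$ is killed by the positive imaginary root spaces. For a real root vector $x_\beta$, we have $x_\beta^rv_\mu\neq0$ exactly when $r\le(-\mu(\beta^\vee))_+$, and the last non--zero vector is again extremal. Hence $D(m,n)$ is a quotient of $W(n)$ in which
\begin{equation}\label{strings}
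z_j^rv\ne0\iff r\eps_j\le(2n-jm)_+ .
\end{equation}

\subsection{}\label{functors}
The Demazure functor $\D_i$ is the left adjoint of the restriction functor from finite--dimensional $\p_i$--modules to finite--dimensional $\hb$--modules. Thus $\D_iM=\sum_rf_i^r\overline M$, where $\overline M$ is the image of $M$. Any $\hb$--map from $M$ to an integrable $\p_i$--module extends to $\D_iM$, because its image generates a finite--dimensional submodule.

We need the following facts, valid for every symmetrizable Kac--Moody algebra. They are \cite[Lemma 2.8(iv)]{Jos85} and \cite[8.1.17, 8.1.26, 8.2.9]{Kum02}, and are collected in \cite[Section 2]{Na12b}.
\begin{itemize}
\item[(D1)] If $0\to M_1\to M_2\to M_3\to0$ is an exact sequence of finite--dimensional $\hb$--modules and $M_3$ is a Demazure module, then it remains exact after applying $\D_i$.
\item[(D2)] If $\mu(\alpha_i^\vee)\ge0$, then $\D_iV_\mu\cong V_{s_i\mu}$ and $\ch V_{s_i\mu}=\partial_i\ch V_\mu$, where
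\[
\partial_if=(f-e^{-\alpha_i}s_if)/(1-e^{-\alpha_i}).
\]
\end{itemize}
For a finite--dimensional graded $\CG$--module $X$ and $m\in\bn$, we regard $X$ as a module of level $m$ and set
\[
T_mX=\D_1\D_0X .
\]
This is again a finite--dimensional graded $\CG$--module, and $T_m$ commutes with the shifts $\tau_p$. By \eqref{refl} and (D2),
\begin{equation}\label{TD}
T_m\,\tau_{2n+m}D(m,n)\cong D(m,n+m).
\end{equation}

\section{The main results}\label{results}

\subsection{}\label{flagdef}
A \emph{level $m$ flag} of a finite--dimensional graded $\CG$--module $X$ is a finite filtration by graded submodules whose sections have the form $\tau_pD(m,n)$. If $X$ lives in non--negative degrees, then necessarily $p\ge0$. Let $[X:D(m,n)]_q$ be the sum of $q^p$ over the sections isomorphic to some $\tau_pD(m,n)$, with the value $0$ for $n<0$. This does not depend on the flag, since for fixed $m$ the characters of the modules $\tau_pD(m,n)$ are linearly independent by Section~\ref{weyl}.

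\subsection{}
The first result is \cite[Theorem 1]{BCK16}.

\begin{thm}\label{thm1}
Let $m\ge m'\ge1$ and $s\in\bz_+$. Then $D(m',s)$ has a level $m$ flag. We have $[D(m',s):D(m,n)]_q=\delta_{n,s}$ whenever $n\ge s$ or $m=m'$, and for $m\ge\ell\ge m'$,
\[
[D(m',s):D(m,n)]_q=\sum_{p\ge0}[D(m',s):D(\ell,p)]_q\,[D(\ell,p):D(m,n)]_q .
\]
\end{thm}

\subsection{}\label{Vxi}
For $\ell\in\bn$, let $\mathcal P_\ell$ be the set of partitions $\bxi=(\xi_0\ge\xi_1\ge\dots\ge\xi_\ell>0)$ with $\xi_1\le\xi_{\ell-1}+1$. Put $|\bxi|=\xi_1+\dots+\xi_\ell$. Following \cite{BCK16}, let $V(\bxi)$ be the quotient of $W(|\bxi|)$ by the relations
\begin{align}
&z_{2\ell}v=z_{2\ell+1}v=0,\label{r1}\\
&z_{2\ell-1}^{(2\xi_\ell-\xi_{\ell-1})_++1}v=0\quad\text{if }\xi_\ell<\xi_{\ell-1},\label{r2}\\
&z_{2\ell-2}^{\xi_\ell+1}v=0\quad\text{if }\xi_\ell+1<\xi_{\ell-1}.\label{r3}
\end{align}
Set $m(\bxi)=\xi_1$ if $\ell>1$, and $m(\bxi)=\min\{\xi_0,2\xi_1\}$ if $\ell=1$. The second result is \cite[Theorem 3]{BCK16}.

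\begin{thm}\label{thm2}
Let $\bxi\in\mathcal P_\ell$. As a $\g$--module,
\[
V(\bxi)\cong D(\xi_1,\xi_1)\otimes\dots\otimes D(\xi_{\ell-1},\xi_{\ell-1})\otimes D(\xi_{\ell-1},\xi_\ell).
\]
The $\CG$--module $V(\bxi)$ has a level $m$ flag if and only if $m\ge m(\bxi)$.
\end{thm}

\begin{rem}
In \cite{BCK16} the condition is written $m\ge\xi_0$. We always have $\xi_0\ge m(\bxi)$, and replacing $\xi_0$ by $m(\bxi)$ does not change $V(\bxi)$. The necessity of $m\ge\xi_0$ must therefore be read with the normalization $\xi_0=m(\bxi)$, and the two statements then agree.
\end{rem}

\subsection{}\label{family}
Both theorems will be deduced from a result about the following family.

\begin{defn}
Let $n,k,c\in\bz_+$, with $c\ge2n$ if $k=0$. The module $W(n;k,c)$ is the quotient of $W(n)$ by the relations
\[
z_jv=0\ \text{ for }j>k,\qquad z_k^rv=0\ \text{ for }r\eps_k>c .
\]
Set $\psi(t)=kt+\min\{t,c\}$ for $t\in\bz$. The \emph{threshold} of $W(n;k,c)$ is the least $m\in\bn$ with $\psi(m)\ge2n$.
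\end{defn}

The module $W(n;k,c)$ is finite--dimensional by Section~\ref{weyl}, and it has $V(n)$ as a quotient. The function $\psi$ is non--decreasing, and $\psi(2n)\ge2n$.

\begin{thm}\label{thm3}
The module $W(n;k,c)$ has a level $m$ flag if and only if $m$ is at least its threshold.
\end{thm}

\section{The modules \texorpdfstring{$W(n;k,c)$}{W(n;k,c)} and weight bounds}\label{bounds}

\subsection{}\label{support}
We begin by expressing the relations as a condition on weights. Let
\[
Z(n;k,c)=\{(n-t,b)\in\bz^2:\ t+b>\psi(t)\}.
\]

\begin{lem}
The module $W(n;k,c)$ has no weight in $Z(n;k,c)$. Conversely, if $k\ge1$, then every integrable graded $\CG$--module that is generated by a vector $v$ of weight $(n,0)$ and has no weight in $Z(n;k,c)$ is a quotient of $W(n;k,c)$.
\end{lem}

\begin{proof}
The module is spanned by the vectors $z_0^{r_0}\cdots z_k^{r_k}v$ with $r_k\eps_k\le c$. Such a vector has weight $(n-t,b)$, where $t=\sum_jr_j\eps_j$ and
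\[
t+b=\sum_j(j+1)r_j\eps_j\le kt+r_k\eps_k\le\psi(t).
\]
For the converse, note that $\psi(t)\le(k+1)t$ and $\psi(t)\le kt+c$ for all $t$. By the first inequality, the vectors $\hg_\beta v$ in \eqref{weylrel} and the vectors $z_jv$, $j>k$, have weights in $Z(n;k,c)$. By the second, so does $z_k^rv$ when $r\eps_k>c$. All these vectors therefore vanish, and $z_0^{n+1}v=0$ follows from integrability.
\end{proof}

\subsection{}\label{small}
The cases $k=0,1$ are elementary.

\begin{lem}
We have $W(n;0,c)\cong V(n)\cong D(m,n)$ for all $m\ge2n$. If $k\le1$ and $n>0$, then $W(n;k,c)\cong D(m,n)$, where $m$ is the threshold.
\end{lem}

\begin{proof}
Clearly $W(n;0,c)=\bu(\g)v\cong V(n)$, and for $m\ge 2n$ this module maps onto $D(m,n)$ by \eqref{strings}. When $n>0$ its threshold is $2n$.

Let $k=1$ and $n>0$. The degree $j$ part of $W(n;1,c)$ is spanned by the vectors $z_0^rz_1^jv$, so it is $V(n-j)$ or zero, and it vanishes for $j>c':=\min\{c,n\}$. The threshold is $m=2n-c'$. By \eqref{strings}, the module $D(m,n)$ is a quotient of $W(n;1,c)$ in which $z_1^jv\ne0$ for all $j\le c'$. Hence the quotient map is injective.
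\end{proof}

\subsection{}\label{shift}
The next proposition is the main step. It is proved at the end of the section.

\begin{prop}
Let $k\ge2$ and $n>0$, and let $m$ be the threshold of $W(n;k,c)$. Then $n\ge m$, the module $W(n-m;k-2,c)$ is defined and has threshold at most $m$, and
\[
W(n;k,c)\cong T_m\,\tau_{2n-m}W(n-m;k-2,c).
\]
Moreover, if $z_j^rv=0$ in $W(n-m;k-2,c)$, then $z_{j+2}^rv=0$ in $W(n;k,c)$.
\end{prop}

\begin{cor}
If $2n=km+c$ with $m\in\bn$ and $0\le c\le m$, then $W(n;k,c)\cong D(m,n)$. The threshold is $m$ if $k\ge1$, and is at most $m$ if $k=0$.
\end{cor}

\begin{proof}
We have $\psi(m)=2n$, and $\psi$ is strictly increasing if $k\ge1$. This gives the threshold. The isomorphism is Lemma~\ref{small} for $k\le1$, and follows for larger $k$ by induction from the proposition and \eqref{TD}.
\end{proof}

\subsection{}\label{extend}
To construct maps out of a Demazure functor we need a supply of $\p_i$--modules.

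\begin{lem}
Let $Z$ be a set of weights with $Z-\alpha_i\subset Z$, and let $M$ be a $\hb$--module with no weight in $Z$. Suppose that $x\in M$ has weight $\mu$, that $r=-\mu(\alpha_i^\vee)\in\bz_+$, and that $e_i^{r+1}x=0$. Then there are an integrable $\p_i$--module $N$, a vector $w\in N$ of weight $\mu$, and a $\hb$--map $N\to M$ sending $w$ to $x$, such that $N=\bu(\p_i)e_i^rw$ and $N$ has no weight in $Z\cup s_iZ$.
\end{lem}

\begin{proof}
Let $G$ be the $\p_i$--module generated by a vector $w$ of weight $\mu$ with the relation $f_iw=0$. By the PBW theorem $G$ is free on $w$ over the enveloping algebra of the nilradical of $\hb$. So $w\mapsto x$ defines a $\hb$--map $G\to M$, whose kernel contains
\[
S=\bc\,e_i^{r+1}w+\sum_{\nu\in Z}G_\nu .
\]
Since $f_ie_i^{r+1}w=0$ and $Z-\alpha_i\subset Z$, the space $S$ is stable under $f_i$. Hence $\bu(\hb)S$ is a $\p_i$--submodule, and we take $N=G/\bu(\hb)S$. This module is integrable and has no weight in $Z$, hence none in $s_iZ$. Finally, $f_i^re_i^rw$ is a non--zero multiple of $w$.
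\end{proof}

\subsection{Proof of Proposition~\ref{shift}}
We have $\psi(m-1)<2n\le\psi(m)$. As $\psi(m-1)\ge2(m-1)$, the first inequality gives $n':=n-m\ge0$. The function attached to $(k-2,c)$ is $\psi(t)-2t$, and its value at $m$ is at least $2n'$. So $W(n';k-2,c)$ is defined (when $k=2$ we get $c\ge2n'$) and has threshold at most $m$.

All modules below have level $m$. Put $p=2n-m$ and
\[
X=W(n;k,c),\quad X'=\tau_pW(n';k-2,c),\quad Z=Z(n;k,c),\quad Z'=Z(n';k-2,c)+(0,p).
\]
Since $\psi(t)-\psi(t-1)\ge k\ge2$, we have
\begin{equation}\label{stable}
Z-\alpha_0\subset Z,\qquad Z+\alpha_1\subset Z,\qquad\text{and}\qquad Z'+\alpha_1\subset Z'\ \text{ if }k\ge3 .
\end{equation}
By \eqref{refl}, $s_1s_0(n-t,b)=(n'-t,\,b-2t+p)$, and therefore
\begin{equation}\label{translate}
s_0Z=s_1Z'.
\end{equation}
Both $X$ and $T_mX'$ are finite--dimensional, so it suffices to show that each is a quotient of the other.

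\smallskip
\noindent\emph{The module $X$ is a quotient of $T_mX'$.}
The inequality $\psi(m-1)<2n$ says that $\nu=(n'+1,p+1)$ lies in $Z$. The vector $e_0^{p+1}v\in X$ has weight $s_1\nu$, so it is zero by Lemma~\ref{support}. Apply Lemma~\ref{extend} to $v\in X$, with $i=0$ and $r=p$. We obtain an integrable $\p_0$--module $N$ with no weight in $Z\cup s_0Z$, and a $\hb$--map $N\to X$ whose image contains $v$. The module $N$ is generated over $\p_0$ by a vector $u$ of weight $(-n',p)$. Moreover $e_1^{n'+1}u=0$, because its weight $(n'+2,p)=\nu-\alpha_0$ lies in $Z$.

We claim that there is a $\hb$--map $X'\to N$ whose image contains $u$. If $k\ge3$, then by \eqref{stable} and \eqref{translate} we can apply Lemma~\ref{extend} to $u\in N$, with $i=1$, $r=n'$ and the set $s_1Z'$. The resulting $\p_1$--module is generated by a vector of weight $(n',p)$ and has no weight in $Z'$. By Lemma~\ref{support} it is a quotient of $X'$, as required. If $k=2$, then $s_1Z'$ contains every weight of degree greater than $p$. Hence $\bu(\hb)u=\bc[e_1]u$, which is a quotient of the $\hb$--module $\tau_pV(n')=X'$. This proves the claim.

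The map $X'\to N$ extends to a surjection $\D_0X'\to N$. The composite $\D_0X'\to N\to X$ extends in turn to a map $T_mX'\to X$. Its image contains $v$, so it is surjective.

\smallskip
\noindent\emph{The module $T_mX'$ is a quotient of $X$.}
Let $v'$ be the generator of $X'$. The vector $\tilde s_1v'$ has the lowest $h$--weight in $X'$, so it is killed by $f_1$ and $e_0$, and it generates $X'$ over $\hb$. Then $\tilde s_0\tilde s_1v'\in\D_0X'$ is killed by $f_0$ and generates $\D_0X'$ over $\hb$. Its image $v^+$ therefore generates $T_mX'$ over $\CG$, and has weight $s_0(-n',p)=(n,0)$.

By Lemma~\ref{support}, the module $X'$ has no weight in $Z'$, hence none in $s_1Z'=s_0Z$. By \eqref{stable} the complement of $s_0Z$ is stable under subtraction of $\alpha_0$. So $\D_0X'$ has no weight in $s_0Z$, hence none in $Z$. The complement of $Z$ is stable under subtraction of $\alpha_1$, so $T_mX'$ has no weight in $Z$ either. Lemma~\ref{support} now gives a surjection $X\to T_mX'$ with $v\mapsto v^+$.

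\smallskip
For the last assertion, observe that $s_1$ and then $s_0$ send the root $\eps_j(-1,j)$ to the positive roots $\eps_j(1,j)$ and $\eps_j(-1,j+2)$. Applying $\tilde s_1$ and then $\tilde s_0$ to the relation $z_j^rv'=0$ gives $z_{j+2}^rv^+=0$.\qed

\section{Demazure flags and recursive formulae}\label{flags}

\subsection{}\label{Tflags}
We first record the effect of $T_m$ on flags.

\begin{lem}
Suppose that $X$ has a level $m$ flag. Applying $T_m$ to this flag gives a level $m$ flag of $T_mX$, whose sections are obtained by applying $T_m$ to the original ones. Moreover, $T_mX\cong D(m,m)\otimes X$ as $\g$--modules.
\end{lem}

\begin{proof}
Apply (D1) and (D2) to each step of the flag, first for $\D_0$ and then for $\D_1$, and use \eqref{TD}. This proves the first statement and gives $\ch T_mX=\partial_1\partial_0\ch X$. Now forget the degree, writing $x^a$ for a weight $(a,b)$ of level $m$. The operators become
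\[
\partial_0f=\frac{f(x)-x^{m+1}f(x^{-1})}{1-x},\qquad
\partial_1f=\frac{f(x)-x^{-2}f(x^{-1})}{1-x^{-2}} .
\]
Both commute with multiplication by $\ch_\g X$, which is invariant under $x\mapsto x^{-1}$. Hence $\ch_\g T_mX=\ch_\g X\cdot\partial_1\partial_0(1)$. Taking $X=D(m,0)=\bc$ shows that $\partial_1\partial_0(1)=\ch_\g D(m,m)$.
\end{proof}

\subsection{}\label{sequence}
The following exact sequence takes us from one level to the next.

\begin{prop}
Let $2n=km+c$ with $k\ge1$ and $0<c\le m$. There is an exact sequence of graded $\CG$--modules
\[
0\to\tau_{kc}D(m,n-c)\to D(m,n)\to W(n;k,c-1)\to0,
\]
and the threshold of $W(n;k,c-1)$ is $m+1$.
\end{prop}

\begin{proof}
Note that $\eps_k$ divides $c$ and that $n\ge c$. By Corollary~\ref{shift}, $D(m,n)=W(n;k,c)$. By definition, $W(n;k,c-1)$ is its quotient by the submodule generated by $z_k^{c/\eps_k}v$. By \eqref{strings} this is an extremal vector of weight $(n-c,kc)$, so it generates $\tau_{kc}D(m,n-c)$. The function $\psi$ attached to $(k,c-1)$ satisfies $\psi(m)=2n-1$ and $\psi(m+1)=2n+k-1\ge2n$.
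\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
We prove that the flags exist by induction on $n$. For $n=0$ the module is $\bc=D(m,0)$. Let $n>0$, and assume the result for all smaller values of $n$. By Corollary~\ref{shift}, every $D(m,s)$ with $s<n$ then has a level $m+1$ flag.

\smallskip
\noindent(a) \emph{If $m$ is the threshold of $W(n;k,c)$, then this module has a level $m$ flag.}
For $k\le1$ this is Lemma~\ref{small}. For $k\ge2$, the module $W(n-m;k-2,c)$ has a level $m$ flag by induction, and we apply Proposition~\ref{shift} and Lemma~\ref{Tflags}.

\smallskip
\noindent(b) \emph{For every $m$, the module $D(m,n)$ has a level $m+1$ flag.}
If $2n\le m$, then $D(m,n)\cong D(m+1,n)$ by Lemma~\ref{small}. Otherwise write $2n=km+c$ with $k\ge1$ and $0<c\le m$. In Proposition~\ref{sequence}, the submodule has a level $m+1$ flag by induction, and the quotient has one by (a).

\smallskip
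The sections of a level $m$ flag of $W(n;k,c)$ are shifts of modules $D(m,s)$ with $s\le n$. By (b) and the induction hypothesis, such a flag can be refined to one of level $m+1$. Starting from (a), we reach every level above the threshold.

Conversely, suppose that $W(n;k,c)$ has a level $m$ flag. The top section is generated by the image of $v$, so its lowest graded piece is $V(n)$ in degree zero. It is therefore $D(m,n)$. If $m>2n$, then $\psi(m)\ge\psi(2n)\ge2n$. If $m\le2n$, then \eqref{strings} with $j=1$ shows that $(m-n,2n-m)$ is a weight of $D(m,n)$. Hence $(n-m,2n-m)$ is a weight of $W(n;k,c)$, and Lemma~\ref{support} gives $2n\le\psi(m)$.\qed

\subsection{Proof of Theorem~\ref{thm1}}
The flag exists by Corollary~\ref{shift} and Theorem~\ref{thm3}. The largest eigenvalue of $h$ on $D(m',s)$ is $s$, and it occurs once, in degree zero. This gives the multiplicities for $n\ge s$. For $m=m'$ use the flag with one section. The last formula is obtained by refining a level $\ell$ flag to a level $m$ flag.\qed

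\subsection{Proof of Theorem~\ref{thm2}}
Let $n=|\bxi|$ and write
\[
2\xi_\ell=\kappa\,\xi_{\ell-1}+c,\qquad 0\le c<\xi_{\ell-1},\qquad\kappa\in\{0,1,2\}.
\]
Put $k=2\ell-2+\kappa$ and $W(\bxi)=W(n;k,c)$. We prove the theorem for $W(\bxi)$, and then identify this module with $V(\bxi)$.

If $\ell=1$, then $W(\bxi)\cong D(\xi_0,\xi_1)$ by Corollary~\ref{shift}. The threshold is $\xi_0$ if $k\ge1$ and $2\xi_1$ if $k=0$, so it equals $m(\bxi)$.

If $\ell>1$, then $2n-c=2\xi_1+\dots+2\xi_{\ell-1}+\kappa\xi_{\ell-1}$ is a sum of $k$ terms. Each is $\xi_1$ or $\xi_1-1$, and at least one is $\xi_1$. Since $c<\xi_1$, this gives $\psi(\xi_1-1)<2n\le\psi(\xi_1)$. So the threshold is $\xi_1=m(\bxi)$, and Proposition~\ref{shift} yields
\begin{equation}\label{peel}
W(\bxi)\cong T_{\xi_1}\tau_{2n-\xi_1}W(\bxi'),\qquad \bxi'=(\xi_1,\dots,\xi_\ell)\in\mathcal P_{\ell-1},
\end{equation}
where $W(\bxi')$ has threshold at most $\xi_1$.

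The criterion for flags is now Theorem~\ref{thm3}. The tensor product decomposition follows by induction on $\ell$ from \eqref{peel} and Lemma~\ref{Tflags}.

It remains to compare the relations. By \eqref{imag}, the relations \eqref{r1} are equivalent to $z_jv=0$ for all $j\ge2\ell$. If $\kappa=2$, then \eqref{r2} and \eqref{r3} are absent and $V(\bxi)=W(n;2\ell,0)$. If $\kappa=0$, then both are present, \eqref{r2} reads $z_{2\ell-1}v=0$, and $V(\bxi)=W(n;2\ell-2,2\xi_\ell)$. If $\kappa=1$, then \eqref{r1} and \eqref{r2} define $W(n;2\ell-1,c)$, and we need only check that $z_{2\ell-2}^{\xi_\ell+1}v=0$ in this module. For $\ell=1$ this is part of \eqref{weylrel}. For $\ell>1$ it follows by induction from the last assertion of Proposition~\ref{shift}. Thus $V(\bxi)=W(\bxi)$ in all cases.\qed

\subsection{}
Keeping track of degrees in the proof, by means of \eqref{TD}, gives a recursion. Together with Lemma~\ref{small} and refinement of flags, it determines all the graded multiplicities.

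\begin{cor}
In the situation of Proposition~\ref{shift},
\[
[W(n;k,c):D(m,s)]_q=q^{2(n-s)}\,[W(n-m;k-2,c):D(m,s-m)]_q .
\]
In the situation of Proposition~\ref{sequence},
\begin{align*}
[D(m,n):D(m+1,s)]_q={}&q^{kc}\,[D(m,n-c):D(m+1,s)]_q\\
&+[W(n;k,c-1):D(m+1,s)]_q .
\end{align*}
\end{cor}

\begin{thebibliography}{99}

\bibitem{BCK16} R.~Biswal, V.~Chari and D.~Kus, \emph{Demazure flags, $q$--Fibonacci polynomials and hypergeometric series}, arXiv:1607.01069 (2016).

\bibitem{CIK15} V.~Chari, B.~Ion and D.~Kus, \emph{Weyl modules for the hyperspecial current algebra}, Int. Math. Res. Not. (2015); arXiv:1403.5285.

\bibitem{CSSW14} V.~Chari, L.~Schneider, P.~Shereen and J.~Wand, \emph{Modules with Demazure flags and character formulae}, SIGMA \textbf{10} (2014), 032.

\bibitem{CV15} V.~Chari and R.~Venkatesh, \emph{Demazure modules, fusion products and $Q$--systems}, Comm. Math. Phys. \textbf{333} (2015), 799--830.

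\bibitem{FL99} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999), 61--79.

\bibitem{FoL06} G.~Fourier and P.~Littelmann, \emph{Tensor product structure of affine Demazure modules and limit constructions}, Nagoya Math. J. \textbf{182} (2006), 171--198.

\bibitem{GRV26} M.~Gupta, K.~N.~Raghavan and S.~Viswanath, \emph{Kostant--Kumar modules: presentation and multiplicities}, arXiv:2608.14098 (2026).

\bibitem{Jos85} A.~Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 389--419.

\bibitem{Jos06} A.~Joseph, \emph{Modules with a Demazure flag}, Studies in Lie theory, Progr. Math. \textbf{243}, Birkh\"auser, 2006, 131--169.

\bibitem{Kac90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{Kat22} S.~Kato, \emph{Higher level BGG reciprocity for current algebras}, arXiv:2207.07447 (2022).

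\bibitem{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem{KV16} D.~Kus and R.~Venkatesh, \emph{Twisted Demazure modules, fusion product decomposition and twisted $Q$--systems}, Represent. Theory \textbf{20} (2016), 94--127.

\bibitem{Na12a} K.~Naoi, \emph{Weyl modules, Demazure modules and finite--dimensional representations of non--simply laced type}, Adv. Math. \textbf{229} (2012), 875--934.

\bibitem{Na12b} K.~Naoi, \emph{Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture}, Adv. Math. \textbf{231} (2012), 1546--1571.

\bibitem{vdK89} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989), 19--31.

\end{thebibliography}

\end{document}
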